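# Loss of boundary conditions for the fractional Hamilton–Jacobi equation: the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which $s\in(0,1)$ and $p>2s$ nonnegative viscosity solutions of $u_t+(-\Delta)^su=|Du|^p$ lose their homogeneous Dirichlet condition. Large data lose it for every $p>2s$, which answers a question of Quaas and Rodríguez. If also $p\ge s/(1-s)$, every nonzero solution loses it at every boundary point and every positive time, and for $p>1$ we find the exact decay rate of the boundary values. If $2s<p<s/(1-s)$, an explicit constant separates short-time attainment from instantaneous loss, and the boundary condition is eventually recovered.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded connected open set of class $C^2$, and let $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. For $0<s<1$ let
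$$Lv(x)=(-\Delta)^sv(x)=C_{N,s}\,\mathrm{P.V.}\!\int\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,dy,$$
normalized to have symbol $|\xi|^{2s}$. We study
$$u_t+Lu=|Du|^p\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ in }(\mathbb R^N\setminus\Omega)\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1}$$
Throughout, $u_0\in C(\overline\Omega)$, $u_0\ge0$, and $u_0=0$ on $\partial\Omega$.

For $p>2s$, including $p\le 1$, Barles and Topp [BT] proved that (1) has a unique viscosity solution $u\in C(\overline\Omega\times[0,\infty))$, with the boundary condition understood in the generalized sense. It satisfies $0\le u\le\|u_0\|_\infty$; see also [QR, §2]. The boundary condition is *lost* at $(x,t)\in\partial\Omega\times(0,\infty)$ if $u(x,t)>0$.

We use the exponents
$$p_*=\frac{s}{1-s},\qquad \sigma=p(1-s)-s,\qquad \beta=\frac{p-2s}{p-1}\ \ (p>1),\qquad \omega=\frac{p-2s}{\sigma}=1+\frac{s(p-1)}{\sigma}\ \ (p>p_*).$$
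Both $\sigma$ and $\beta-s$ have the sign of $p-p_*$. Also, $p_*>2s$ exactly when $s>1/2$.

### Previous results

For $p\le2s$ there is no loss, by Barles, Chasseigne and Imbert [BCI]; see the discussion in [QR, §1].

For $p>2s$, the best results I know of are those of Quaas and Rodríguez [QR]. They assume
$$s+1<p<p_*,$$
which forces $s>0.618\ldots$, and prove the following.

- The boundary condition holds for a short time if $u_0$ is Hölder continuous with exponent larger than $\beta$, or with exponent $\beta$ and small seminorm. The proof uses barriers from [DQT].
- If moreover $\int u_0\varphi_1$ is large, the boundary condition is lost at some point and some time. Here $(\lambda_1,\varphi_1)$ is the principal Dirichlet eigenpair of $L$, with $\max\varphi_1=1$.

They leave open whether loss occurs for $2s<p\le s+1$. They also note that the restriction $p<p_*$ and the Hölder assumption might not be optimal.

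Abdellaoui, Peral, Primo and Soria [APPS] studied distributional solutions for $s>1/2$, with a source $f\ge0$. For $p<p_*$ and suitable data they obtain solutions in $L^p(0,T;W^{1,p}_{\rm loc})\cap L^1(0,T;W^{1,1}_0)$. For $p>1/(1-s)$ they prove nonexistence in $L^p(0,T;W_0^{1,p})$, and they give a variant in weighted spaces.

For the Laplacian with $p>2$, loss and recovery of the boundary condition are treated in [PS] and [PZ].

### New results

**Theorem A (large data).** *Let $p>\max\{1,2s\}$. There is $C=C(\Omega,s,p)$ such that*
$$\min_{\overline\Omega}u(\cdot,t+\tau)\ \ge\ e^{-C\tau}\max_{\overline\Omega}u(\cdot,t)-C\tau^{-1/(p-1)}\qquad(t\ge0,\ \tau>0). \tag{2}$$
*Consequently there are $c',C'>0$, depending only on $\Omega,s,p$, such that if $\|u_0\|_\infty\ge C'$, then the boundary condition is lost at every point of $\partial\Omega$ for*
$$C'\|u_0\|_\infty^{1-p}\le t\le c'\log\|u_0\|_\infty .$$

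**Theorem B (instantaneous and permanent loss).** *Let $p>2s$ and $p\ge p_*$. If $u_0\not\equiv0$, then $u>0$ on $\overline\Omega\times(0,\infty)$.*

If $2s<p\le1$, then $p>p_*$. So Theorems A and B give loss for every $s\in(0,1)$ and every $p>2s$, which answers the question of [QR]. Even in the range of [QR], Theorem A has a weaker hypothesis and a stronger conclusion.

Theorem B shows that the bound $p<p_*$ for short-time attainment is optimal, including the endpoint. It applies to arbitrarily small data in $C_c^\infty(\Omega)$, in contrast with the case of the Laplacian.

**Theorem C (size of the loss).** *Let $p>\max\{1,2s\}$, $p\ge p_*$ and $u_0\not\equiv0$. For large $t$ we have $\|u(\cdot,t)\|_\infty\asymp e^{-\lambda_1t}$ and, uniformly for $x\in\partial\Omega$,*
$$u(x,t)\asymp e^{-\omega\lambda_1t}\quad\text{if }p>p_*,\qquad\qquad \log\frac1{u(x,t)}\asymp e^{(p-1)\lambda_1t}\quad\text{if }p=p_* .$$

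Here $\asymp$ means that the ratio lies between two positive constants. In Theorem C these may depend on $u_0$.

For the remaining range, define
$$g(\alpha)=\frac1\pi\,\Gamma(1+\alpha)\,\Gamma(2s-\alpha)\sin\bigl(\pi(s-\alpha)\bigr),\qquad \kappa_*=\Bigl(\frac{g(\beta)}{\beta^p}\Bigr)^{1/(p-1)} .$$

**Theorem D (the intermediate range).** *Let $2s<p<p_*$.*

1. *If $\limsup_{d(x)\to0}u_0/d^\beta<\kappa_*$, then $u=0$ on $\partial\Omega\times[0,T]$ for some $T>0$.*
2. *If $x_0\in\partial\Omega$ and $\liminf_{x\to x_0}u_0/d^\beta>\kappa_*$, then $u(x_0,t)>0$ for all small $t>0$.*
3. *There is $\varepsilon_0(\Omega,s,p)>0$ such that, if $u_0\le\varepsilon_0d^\beta$, then $u=0$ on $\partial\Omega\times[0,\infty)$.*
4. *For every $u_0$, we have $u(\cdot,t)=0$ on $\partial\Omega$ for $t\ge C(\Omega,s,p)\log(2+\|u_0\|_\infty)$.*

Parts 1 and 2 show that the exponent $\beta$ in [QR] is optimal, and they identify the sharp constant. By Theorem A, the logarithm in part 4 is the correct order. The borderline case $u_0\sim\kappa_*d^\beta$ is not decided here.

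The resulting classification is:

| Range | Boundary condition |
|---|---|
| $p\le2s$ | never lost (known) |
| $2s<p<p_*$ | kept by data that are small relative to $d^\beta$, lost by large data, always recovered |
| $p>2s$ and $p\ge p_*$ | lost everywhere, for all $t>0$, by every nonzero solution |

The proof of Theorem B uses only the interior supersolution property. It therefore also settles the range $p_*\le p\le 1/(1-s)$ in the solution class of [APPS].

**Corollary E.** *Let $p\ge1$, $p>2s$ and $p\ge p_*$. Let $0\le v\in L^1(\Omega\times(0,T))$, extended by zero, satisfy $Dv\in L^p_{\rm loc}(\Omega\times(0,T))$ and $v_t+Lv\ge|Dv|^p$ in $\mathcal D'(\Omega\times(0,T))$. If $v(\cdot,t)\in W_0^{1,1}(\Omega)$ for a.e. $t$, then $v=0$ a.e.*

This includes stationary solutions and equations with any nonnegative source.

### Method

Theorem A is proved by transporting a bump along a path. The power-law time parametrization is inspired by the Hölder theory for superquadratic equations [CC, CR].

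Theorems B and D(2) use subsolutions that jump across a sphere. Barriers with infinite slope on a sphere are familiar from [CLP, BKLT], and treating distant mass as a source is standard in nonlocal Hopf lemmas [RS]. The new ingredients are the boundary layer of Lemma 4 and, for $p=p_*$, a continuous superposition of powers.

## 2. Preliminaries

From now on $p>2s$. Write
$$P[w]=w_t+Lw-|Dw|^p,\qquad B=B_1(0),\qquad \rho(x)=(1-|x|^2)_+ .$$
The letters $c,C$ denote positive constants that may change from line to line.

### 2.1 Viscosity inequalities

A *test function at* $(x_0,t_0)$ is a function $\phi$ that is smooth near this point and satisfies $\int|\phi(y,t_0)|(1+|y|)^{-N-2s}dy<\infty$. The definition of solution ([BT, Definition 2.1], [QR, Definition 2.1]) gives the following two properties. Extrema are taken over $\mathbb R^N\times J$, where $J\subset(0,\infty)$ is an open interval.

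- **(V1)** If $u1_\Omega-\phi$ has a minimum at $(x_0,t_0)$ with $x_0\in\Omega$, then $P[\phi](x_0,t_0)\ge0$.
- **(V2)** If $u1_{\overline\Omega}-\phi$ has a maximum at $(x_0,t_0)$ with $x_0\in\overline\Omega$ and $u(x_0,t_0)>0$, then $P[\phi](x_0,t_0)\le0$.

Let $U$ be bounded and open, and let $f\ge0$ be a constant. We write $v\in\mathcal S_f(U,T)$ if:

- $v$ is bounded, nonnegative and continuous on $U\times[0,T]$, and zero for $x\notin U$;
- $P[\phi]\ge f$ at every point of $U\times(0,T)$ where $\phi$ is a test function and $v-\phi$ has a minimum.

By (V1), $u1_\Omega$ and its forward time translates belong to $\mathcal S_0(\Omega,T)$.

*Localization.* Suppose $v\in\mathcal S_0(U',T)$, $\operatorname{diam}U'\le R$, and $U\subset U'$ is open. If $\int_{U'\setminus U}v(y,t)\,dy\ge a$ for $0<t<T$, then
$$v1_U\in\mathcal S_f(U,T),\qquad f=C_{N,s}R^{-N-2s}a. \tag{3}$$
To see this, given a test function $\phi$ for $v1_U$, test $v$ with $\phi+v1_{U'\setminus U}$.

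*Scaling.* Let $v\in\mathcal S_f$ and $0<r\le1$. Since $r^{2s-p}\ge1$, the function $v(z+rx,r^{2s}t)$ belongs to $\mathcal S_{r^{2s}f}$ on the rescaled cylinder. For $p>1$, problem (1) is exactly invariant under
$$u\mapsto r^{-\beta}u(z+rx,r^{2s}t), \tag{4}$$
which preserves the quotient $u_0/d^\beta$.

### 2.2 Comparison

**Lemma 1.** *Let $v\in\mathcal S_f(U,T)$. Let $w$ be bounded and Borel on $\mathbb R^N\times[0,T]$, with $w\le v$ at $t=0$. Then $w\le v$ in each of the following cases.*

*(a) $w$ is continuous, $w\le0$ for $x\notin U$, and $w$ is smooth with $P[w]\le f$ in $U\times(0,T)$.*

*(b) $\overline B\subset U$, and $w\le0$ for $x\notin\overline B$. The restriction of $w$ to $\overline B\times[0,T]$ is continuous, and it is smooth in $B\times(0,T)$. We have $P[w]\le f$ at the points of $B\times(0,T)$ where $w>v$, and*
$$\lim_{\lambda\downarrow0}\frac{w((1-\lambda)y,t)-w(y,t)}{\lambda}=+\infty\qquad(|y|=1,\ 0<t<T). \tag{5}$$

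*Proof.* If the conclusion fails, then $m=\sup\bigl(w-v-\frac{\eta}{T-t}\bigr)>0$ for some $\eta>0$.

(a) The supremum is attained in $U\times(0,T)$. Testing with $w-\frac\eta{T-t}$ gives $f\le P[w]-\eta(T-t)^{-2}<f$, a contradiction.

(b) Maximize
$$w(y,t)-v(x,t)-\frac{|x-y|^2}{\varepsilon}-\frac{\eta}{T-t}$$
over $y\in\overline B$, $x\in\mathbb R^N$ and $0\le t<T$. The maximum is at least $m$. Since $v$ is lower semicontinuous, it is attained at some $(\bar x,\bar y,\bar t)$, and $|\bar x-\bar y|^2\le\varepsilon\sup w$.

The function $v$ is uniformly continuous near $\overline B\times[0,T]$. So for small $\varepsilon$ we have $\bar x\in U$ and $w(\bar y,\bar t)>v(\bar y,\bar t)$. In particular $\bar t>0$. By (5), $\bar y\notin\partial B$, since otherwise moving $y$ inward would increase the maximized expression.

Put $z=\bar x-\bar y$ and $\phi(x,t)=w(x-z,t)-\frac\eta{T-t}$. On the set where $x-z\in\overline B$, the function $\phi-v$ has a positive maximum at $(\bar x,\bar t)$. Elsewhere it is negative. Hence
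$$f\le P[\phi](\bar x,\bar t)<P[w](\bar y,\bar t)\le f,$$
a contradiction. ∎

**Lemma 2.** *Let $\bar u\ge0$ on $\mathbb R^N\times[t_0,t_1]$, with continuous restriction to $\overline\Omega\times[t_0,t_1]$, and let $u\le\bar u$ at $t=t_0$. Suppose that at every point of $\overline\Omega\times(t_0,t_1)$ where $u>\bar u$, the function $\bar u$ is a test function and $P[\bar u]\ge0$. Then $u\le\bar u$ on $\overline\Omega\times[t_0,t_1]$.*

*Proof.* Otherwise $u1_{\overline\Omega}-\bar u-\frac\eta{t_1-t}$ has a positive maximum for some $\eta>0$. At the maximum point, $t>t_0$ and $u>\bar u\ge0$. Then (V2) gives $P[\bar u]+\eta(t_1-t)^{-2}\le0$, a contradiction. ∎

### 2.3 Explicit functions

Fix $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1=\zeta(0)$. We have $L\zeta<0$ wherever $\zeta=0$, so $\{L\zeta\ge0\}$ is a compact subset of $\{\zeta>0\}$. Thus, for some $\Lambda>0$,
$$L\zeta\le\Lambda\zeta\quad\text{in }\mathbb R^N. \tag{6}$$

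**Lemma 3.** *For $0<\alpha\le s$, with constants depending only on $N$ and $s$,*
$$L\rho^\alpha\asymp1+(s-\alpha)\rho^{\alpha-2s}\quad\text{in }B. \tag{7}$$
*For $0<\alpha<s$, we have $\rho^{2s-\alpha}L\rho^\alpha\to4^sg(\alpha)$ as $|x|\uparrow1$.*

*Proof.* Put $\epsilon=s-\alpha$. Dyda's formula [D, Theorem 1] states that, in $B$,
$$L\rho^\alpha=K_\alpha\;{}_2F_1\bigl(\tfrac N2+s,\epsilon;\tfrac N2;|x|^2\bigr),\qquad K_\alpha=\frac{4^s\,\Gamma(1+\alpha)\,\Gamma(\frac N2+s)}{\Gamma(1-\epsilon)\,\Gamma(\frac N2)}\asymp1 .$$
For $\epsilon=0$ the hypergeometric factor equals $1$. For $\epsilon>0$ it equals $1+\sum_{n\ge1}b_n\frac{(s+\epsilon)_n}{n!}|x|^{2n}$, where
$$b_n=\frac{\Gamma(\frac N2)\Gamma(s+\epsilon)}{\Gamma(\frac N2+s)\Gamma(\epsilon)}\cdot\frac{\Gamma(n+\frac N2+s)\,\Gamma(n+\epsilon)}{\Gamma(n+\frac N2)\,\Gamma(n+s+\epsilon)} .$$
The first quotient is $\asymp\epsilon$. The second is $\asymp1$ uniformly in $n\ge1$ and $\epsilon\in[0,s]$, and it tends to $1$ as $n\to\infty$. Since
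$$\sum_{n\ge0}\frac{(s+\epsilon)_n}{n!}|x|^{2n}=\rho^{\alpha-2s},$$
we obtain (7). The limit equals $K_\alpha\lim b_n$, which is $4^sg(\alpha)$ by the reflection formula. ∎

## 3. Proof of Theorem A

By time translation, take $t=0$. Fix $x,y\in\overline\Omega$. There is a piecewise affine path $\xi:[0,1]\to\overline\Omega$ from $x$ to $y$ with
$$|\xi'|\le C,\qquad d(\xi(b))\ge c_1\min\{b,1-b\},$$
where the constants depend only on $\Omega$. Indeed, join $x$ and $y$ by segments to the centres of interior balls of a fixed radius whose closures contain them. These centres lie in a fixed compact subset of the connected set $\Omega$. So they can be joined by a polygonal path of bounded length that stays a fixed distance from $\partial\Omega$.

Since $p>2s$, we can choose $\theta$ with
$$\frac1p<\theta<\frac1{2s}.$$
Put $b(t)=\frac12(2t/\tau)^\theta$ for $0\le t\le\tau/2$, and extend by $b(\tau-t)=1-b(t)$. Set
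$$z(t)=\xi(b(t)),\qquad r(t)=c_1\min\{b(t),1-b(t)\},\qquad q=\frac p{p-1}.$$
Then $B_{r(t)}(z(t))\subset\Omega$ and $|z'|+|r'|\le C_1b'$. Because $2s\theta<1$ and $(1-\theta)q<1$,
$$\int_0^\tau r^{-2s}\,dt\le C\tau,\qquad\int_0^\tau(C_1b')^q\,dt\le C\tau^{-1/(p-1)}. \tag{8}$$

For small $\varepsilon>0$, let $m_\varepsilon$ be the infimum of $u(\cdot,\varepsilon)$ on $B_{r(\varepsilon)}(z(\varepsilon))$. For $\varepsilon\le t\le\tau-\varepsilon$ define
$$w(\cdot,t)=m_\varepsilon\exp\Bigl(-\Lambda\int_\varepsilon^tr^{-2s}\Bigr)\,\zeta\Bigl(\frac{\cdot-z(t)}{r(t)}\Bigr)-\int_\varepsilon^t(C_1b')^q .$$
By (6) and Young's inequality,
$$w_t+Lw\le(|z'|+|r'|)\,|Dw|-(C_1b')^q\le|Dw|^p .$$
Also $w\le0$ outside $\Omega$, and $w\le u1_\Omega$ at $t=\varepsilon$. Apply Lemma 1(a) successively on the finitely many time intervals where $z$, $r$ and $b$ are smooth. At time $\tau-\varepsilon$, using (8), we get
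$$u\bigl(z(\tau-\varepsilon),\tau-\varepsilon\bigr)\ge e^{-C\tau}m_\varepsilon-C\tau^{-1/(p-1)} .$$
As $\varepsilon\to0$, the left side tends to $u(y,\tau)$ and $m_\varepsilon\to u(x,0)$. This proves (2).

The last assertion follows from (2) with $t=0$, treating $\tau\le1$ and $\tau\ge1$ separately. ∎

## 4. Subsolutions with a jump

### 4.1 The boundary layer

Let $\gamma=1-2s/p\in(0,1)$. Fix a nonnegative $V\in C([0,\infty))\cap C^\infty((0,\infty))$ with
$$V(y)=1+y^\gamma\ \ (y\le1),\qquad V(y)=0\ \ (y\ge2).$$
For $0<\ell\le\frac14$ put $V_\ell=V(\rho/\ell)\,1_{\overline B}$. Then, with $C$ independent of $\ell$,
$$LV_\ell\le C\rho^{-2s}\ \text{ in }B,\qquad LV_\ell\le0\ \text{ where }\rho\ge2\ell. \tag{9}$$
For the first bound, note that $y^k|V^{(k)}(y)|\le C$ for $k=0,1,2$. Hence $|V_\ell|\le C$ everywhere, and $|D^2V_\ell|\le C\rho(x)^{-2}$ on $B_{\rho(x)/4}(x)$. Now split the integral defining $LV_\ell(x)$ at radius $\rho(x)/4$. The second bound holds because $V_\ell\ge0$ vanishes at those points.

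For a profile $W$ on $[0,1]$ with $W(0)=0$, the symbols $LW$ and $DW$ refer to the function $x\mapsto W(\rho(x))$.

**Lemma 4.** *Let $\alpha_0,\eta\in(0,1)$. There are $\theta\in(0,1)$ and $K>0$, depending only on $N,s,p,\alpha_0,\eta$, with the following property.*

*Let $W\in C([0,1])\cap C^\infty((0,1])$ be concave, with $W(0)=0$ and $\rho W'(\rho)\ge\alpha_0W(\rho)>0$ for $\rho>0$. Suppose that $0<\ell\le\frac14$ and*
$$W(\ell)^{p-1}\ge K\ell^{\,p-2s}. \tag{10}$$
*Put $h=\theta W(\ell)$ and $w=W(\rho)+hV_\ell$. Then*
$$Lw-|Dw|^p\le LW-(1-\eta)|DW|^p\quad\text{in }B .$$
*Moreover $w\ge h$ on $\overline B$, $w=0$ outside $\overline B$, and $w$ satisfies (5).*

*Proof.* We have $hV_\ell\ge h$ at points of $\overline B$ where $\rho\le\ell$, and $W\ge h$ where $\rho\ge\ell$. Property (5) holds because $\gamma<1$. It remains to prove the differential inequality.

Define $\nu\in(0,1)$ by $\nu^{p+1}=1-\eta$. In $B$ write $w=Z(\rho)$ and $y=\rho/\ell$, so that $Z'=W'+(h/\ell)V'(y)$. For $y\le2$, concavity gives
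$$W'(\rho)\ge W'(2\ell)\ge\frac{\alpha_0W(\ell)}{2\ell}.$$
Choose $\theta\in(0,1)$ with $\theta\max_{[1,2]}|V'|\le(1-\nu)\alpha_0/2$. Since $V'(y)=\gamma y^{\gamma-1}$ for $y\le1$, we obtain
$$Z'\ge\nu W'\ \text{ on }(0,1],\qquad Z'\ge c\,\frac h\ell\,y^{\gamma-1}\ \text{ for }y\le2 .$$
When $y\le 2$ we have $|D\rho|=2|x|\ge1$. Using $(\gamma-1)p=-2s$ and (10), we find there that
$$|Dw|^p\ge c\,h^p\ell^{2s-p}\rho^{-2s}\ge c\,\theta^{p-1}K\,h\rho^{-2s}.$$
By (9), a large choice of $K$ gives $hLV_\ell\le(1-\nu)|Dw|^p$ throughout $B$. Therefore
$$Lw-|Dw|^p\le LW-\nu|Dw|^p\le LW-\nu^{p+1}|DW|^p.\qquad∎$$

### 4.2 Small subsolutions when $p\ge p_*$

Define
$$\Phi(a)=a^{\max\{1,\omega\}}\ \text{ if }p>p_*,\qquad\Phi(a)=\exp(-a^{1-p})\ \text{ if }p=p_* .$$
In the second case, $p=p_*>2s$ forces $s>1/2$ and $p>1$.

**Lemma 5.** *Let $p\ge p_*$. For every small $a>0$ there is a function $w$ of the form in Lemma 4 such that*
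$$\Phi(ca)\le w\le Ca\ \text{ on }\overline B,\qquad Lw-|Dw|^p\le Ca\ \text{ in }B .$$
*The constants depend only on $N,s,p$.*

*Proof.* We use Lemma 4 with $\alpha_0=s/2$ and $\eta=1/2$. It suffices to find $W$ and $\ell$ satisfying its hypotheses together with
$$W(1)\le Ca,\qquad LW-\tfrac12|DW|^p\le Ca,\qquad\theta W(\ell)\ge\Phi(ca).$$

*Case $p>p_*$.* Take $W=a\rho^s$, so that $LW\le Ca$ by (7). Condition (10) reads $\ell^\sigma\le a^{p-1}/K$. Choose
$$\ell=\min\bigl\{\tfrac14,\ (a^{p-1}/K)^{1/\sigma}\bigr\}.$$
Then $\theta W(\ell)=\theta a\ell^s\ge ca^{\max\{1,\omega\}}$.

*Case $p=p_*$.* Now $(1-s)p=s$ and $s(p-1)=p-2s$. Put $m=1/(p-1)$, and for $k>0$ and $y\in\mathbb R$ let
$$I_k(y)=\int_0^{s/2}\epsilon^{k-1}e^{-\epsilon y}\,d\epsilon .$$
We claim that
$$I_{m+1}\le CI_m^p\quad\text{on }\mathbb R. \tag{11}$$
For $y\ge0$ this follows from $I_k(y)\asymp(1+y)^{-k}$ and $mp=m+1$. For $y\le0$ it follows from $I_{m+1}\le I_m$ and $I_m(y)\ge I_m(0)>0$.

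With $A$ to be fixed and $y=\log(\rho/\ell)$, define
$$W(\rho)=A\int_0^{s/2}\epsilon^{m-1}\ell^{\epsilon}\rho^{s-\epsilon}\,d\epsilon=A\rho^sI_m(y).$$
This profile is concave and satisfies $\rho W'\ge\frac s2W$. Integrating (7) in $\epsilon$ gives $LW\le CW(1)$ where $\rho\ge\frac12$. Where $\rho\le\frac12$ we have
$$LW\le CW(1)+CA\rho^{-s}I_{m+1}(y),\qquad|DW|^p\ge cA^p\rho^{-s}I_m(y)^p .$$
By (11), for $A$ large and independent of $\ell$,
$$LW-\tfrac12|DW|^p\le CW(1)\quad\text{in }B.$$
Since $W(\ell)^{p-1}=(AI_m(0))^{p-1}\ell^{p-2s}$, condition (10) also holds for large $A$.

Fix such an $A$, and take $\ell=\exp(-a^{1-p})$, which is at most $\frac14$ for small $a$. Then $W(1)=AI_m(a^{1-p})\le Ca$. Also $\theta W(\ell)=c\,\ell^s\ge\ell=\Phi(a)$ for small $a$. ∎

The next statement is a nonlinear Hopf lemma. Its lower bound does not degenerate at the boundary of the ball.

**Proposition 6.** *Let $p\ge p_*$, $0<r\le1$ and $\tau,R>0$. There is $c=c(N,s,p,r,\tau,R)>0$ with the following property. Let $v\in\mathcal S_0(U',\tau)$ with $\operatorname{diam}U'\le R$, and let $U\subset U'$ be an open ball of radius $2r$. If $0<a\le1$ and*
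$$\int_{U'\setminus U}v(y,t)\,dy\ge a\qquad(0<t<\tau),$$
*then $v(\cdot,\tau)\ge\Phi(ca)$ on all of $U$.*

*Proof.* Given $x\in U$, choose $z$ with $x\in\overline{B_r(z)}\subset U$. Put $T=r^{-2s}\tau$. By (3) and scaling,
$$\tilde v(y,t)=(v1_U)(z+ry,r^{2s}t)$$
belongs to $\mathcal S_{c_1a}(\tilde U,T)$, where $\tilde U\supset\overline B$ and $c_1=C_{N,s}R^{-N-2s}r^{2s}$.

Let $w$ be given by Lemma 5 with $c_2a$ in place of $a$, and set
$$\underline w(y,t)=w(y)-(1-t/T)\|w\|_\infty .$$
Then $\underline w\le0$ at $t=0$ and outside $\overline B$. In $B\times(0,T)$,
$$P[\underline w]\le Cc_2a\,(1+1/T)\le c_1a$$
if $c_2$ is small. Lemma 1(b) gives $\tilde v(\cdot,T)\ge w\ge\Phi(ca)$ on $\overline B$. ∎

### 4.3 Proof of Theorem B

Choose $\varepsilon>0$ and a bump $\chi=\zeta((\cdot-z)/r_0)$, supported in $\Omega$, with $u_0\ge\varepsilon\chi$. By (6) and Lemma 1(a),
$$u(\cdot,t)\ge\varepsilon\exp(-\Lambda r_0^{-2s}t)\,\chi .$$
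Take $r\le1$ so small that $\Omega$ is a union of open balls of radius $2r$, each carrying at most half of $\int\chi$. For any $\tau>0$, Proposition 6 applies to all these balls with the same $a>0$. Thus $\inf_\Omega u(\cdot,\tau)>0$. By continuity, the same bound holds on $\overline\Omega$. ∎

### 4.4 Proof of Corollary E

Suppose $v\neq0$. Choose a bump $\chi$ as above, supported in a ball $D$ with $\overline D\subset\Omega$, such that $Y(t)=\int v(\cdot,t)\chi$ is not zero a.e. By (6), $Y'\ge-CY$ in $\mathcal D'(0,T)$. Hence there are $t_0<T$ and $a\in(0,1]$ with
$$\int_Dv(y,t)\,dy\ge a\quad\text{for a.e. }t\in(t_0,T).$$

Let $v_\varepsilon$ be the space-time mollification of $v$ at scale $\varepsilon$, and let $\Omega^\varepsilon=\{d>\varepsilon\}$. By Jensen's inequality, $P[v_\varepsilon]\ge0$ pointwise in $\Omega^\varepsilon\times(\varepsilon,T-\varepsilon)$. Replacing $v_\varepsilon$ by $v_\varepsilon1_{\Omega^\varepsilon}$ can only increase the nonlocal term there. So $v_\varepsilon1_{\Omega^\varepsilon}$ is of class $\mathcal S_0$ on compact subintervals of $(\varepsilon,T-\varepsilon)$.

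Fix $r$ so small that each $x\in\Omega$ with $d(x)<r$ lies in an open ball $U$ of radius $2r$ with $\overline U\subset\Omega\setminus\overline D$. Put $\tau=(T-t_0)/2$. Fix such an $x$, and fix $t\in(t_0+\tau,T)$.

For small $\varepsilon$, we have $U\subset\Omega^\varepsilon$, and the integral of $v_\varepsilon$ over $\Omega^\varepsilon\setminus U$ is at least $a$ at all times in $[t-\tau,t]$. Proposition 6 gives $v_\varepsilon(x,t)\ge\Phi(ca)$, with $c$ independent of $x,t,\varepsilon$.

Letting $\varepsilon\to0$, we get $v\ge\Phi(ca)$ a.e. in $\{0<d<r\}\times(t_0+\tau,T)$. This contradicts the vanishing of the trace. ∎

### 4.5 Proof of Theorem D(2)

Here $p>1$ and $0<\beta<s$. Choose $\kappa_*<\kappa<\kappa'$ with $u_0\ge\kappa'd^\beta$ near $x_0$. By (4) we may assume that $|x_0|=1$, that $B_2(-x_0)\subset\Omega$, and that this lower bound holds on $B_2(-x_0)$.

The inequality $\kappa>\kappa_*$ says that $(\kappa\beta)^{p-1}\beta>g(\beta)$. So we can choose $\alpha\in(0,\beta)$ close to $\beta$, and $\eta>0$ small, such that
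$$(1-\eta)(\kappa\beta)^{p-1}\alpha>\max\{g(\alpha),g(\beta)\}. \tag{12}$$
Put $k=2^{-\beta}\kappa$ and $W=k\rho^\beta+b\rho^\alpha$, where $b>0$. Since $(\beta-1)(p-1)=1-2s$ and $2^pk^{p-1}=4^s\kappa^{p-1}$,
$$|DW|^p\ge|D(k\rho^\beta)|^{p-1}|DW|=4^s|x|^p(\kappa\beta)^{p-1}\bigl(k\beta\rho^{\beta-2s}+b\alpha\rho^{\alpha-2s}\bigr).$$
By (12) and the limit in Lemma 3, there are $\delta,c_1>0$, independent of $b$, such that
$$LW-(1-\eta)|DW|^p\le-c_1\quad\text{where }0<\rho<\delta. \tag{13}$$

For $0<\varepsilon<1$ let $u^\varepsilon(x,t)=(u1_\Omega)(x-\varepsilon x_0,t)$. This function is of class $\mathcal S_0$ on an open set containing $\overline B$. Since $d(x-\varepsilon x_0)\ge\rho(x)/2$, it satisfies $u^\varepsilon(\cdot,0)\ge2^{-\beta}\kappa'\rho^\beta$. By uniform continuity there are $t_0,b_0>0$, independent of $\varepsilon$, such that
$$u^\varepsilon\ge k\rho^\beta+b_0\quad\text{on }\{\rho\ge\delta\}\times[0,t_0].$$

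Fix $\tau\in(0,t_0]$. We apply Lemma 4 with $\alpha_0=\alpha$. Because $\alpha(p-1)<p-2s$, for each $b>0$ condition (10) holds for all small $\ell$. Also $h=\theta W(\ell)\to0$ as $\ell\to0$. Choose first $b$ and then $\ell$ so that (10) holds and
$$m_0:=b+h\max V\le\min\{b_0,c_1\tau\}.$$

Let $w$ be the function of Lemma 4, and put $\underline w=w-m_0(1-t/\tau)$. Since $w\le k\rho^\beta+m_0$, we have $\underline w\le u^\varepsilon$ at $t=0$ and where $\rho\ge\delta$. Where $0<\rho<\delta$, (13) gives $P[\underline w]\le m_0/\tau-c_1\le0$.

Lemma 1(b) yields $u^\varepsilon(x_0,\tau)\ge h$. Letting $\varepsilon\to0$ gives $u(x_0,\tau)\ge h>0$. ∎

## 5. Upper bounds

In this section and the next, $p>\max\{1,2s\}$. By (4) we may assume that $\Omega$ has exterior tangent balls of radius $2$. The statements of Theorems C and D are unaffected by this rescaling.

Let $M(t)=\max_{\overline\Omega}u(\cdot,t)$. Take an open ball $B'\supset\overline\Omega$, and put $k_0=\min_{\overline\Omega}L1_{B'}>0$. Lemma 2, applied to $M(t_0)e^{-k_0(t-t_0)}1_{B'}$, gives
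$$M(t)\le M(t_0)\,e^{-k_0(t-t_0)}\qquad(t\ge t_0\ge 0). \tag{14}$$

### 5.1 Exterior barriers

Put $\varrho(x)=(1-|x|^{-2})_+$, and for $0<\alpha\le s$ let $\psi_\alpha=|x|^{2s-N}\varrho^\alpha$. This is the Kelvin transform of $\rho^\alpha$. The Kelvin identity ([RS, Appendix A], applied after mollifying $\rho^\alpha$) gives
$$L\psi_\alpha(x)=|x|^{-N-2s}(L\rho^\alpha)(x/|x|^2)\qquad(|x|>1). \tag{15}$$

For $0<\ell\le1$, call $z$ an *$\ell$-centre* if $z=x_0+(1+\ell)n(x_0)$, where $x_0\in\partial\Omega$ and $n$ is the outer unit normal. Then
$$\ell+d(x)\le|x-z|-1\le1+\operatorname{diam}\Omega\qquad(x\in\overline\Omega). \tag{16}$$
The first inequality is an equality when $x_0$ is a boundary point nearest to $x$.

On $\overline\Omega-z$ we have $\varrho\asymp|x|-1$ and $\varrho\ge\ell/2$. By (7) and (15), on this set
$$\psi_\alpha\asymp\varrho^\alpha,\qquad|D\psi_\alpha|\le C\varrho^{\alpha-1},\qquad L\psi_\alpha\ge c_0\bigl(1+(s-\alpha)\varrho^{\alpha-2s}\bigr). \tag{17}$$
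The constants do not depend on $z$, $\ell$ or $\alpha$.

**Lemma 7.** *There are $a_0,c,C>0$ such that, if $M(t_0)\le a$ and $0<a\le a_0$, then on $\overline\Omega$*
$$u(\cdot,t_0+1)\le\begin{cases}Ca\,d^\beta,&p<p_*,\\[2pt] Ca\bigl(d+a^{(p-1)/\sigma}\bigr)^s,&p>p_*,\\[2pt] Ca\bigl(d+\exp(-ca^{1-p})\bigr)^s,&p=p_*.\end{cases}$$

*Proof.* Put $A=2a/c_0$, and let $z$ be an $\ell$-centre. Suppose that $\psi\ge0$ satisfies
$$L\psi\ge c_0,\qquad A^{p-1}|D\psi|^p\le\tfrac12L\psi\qquad\text{on }\overline\Omega-z. \tag{18}$$
Then $\bar u=A\psi(\cdot-z)+a(t_0+1-t)$ satisfies $P[\bar u]\ge-a+Ac_0/2=0$ on $\overline\Omega$. Lemma 2 gives
$$u(\cdot,t_0+1)\le A\psi(\cdot-z).$$
We now choose $\psi$ and $\ell$. In each case the stated bound at $x$ follows by taking $z$ with equality in (16).

*Case $p<p_*$.* Take $\psi=\psi_\beta$. Since $(\beta-1)p=\beta-2s$ and $\beta<s$, (17) gives $|D\psi|^p\le CL\psi$. So (18) holds for small $a$ and every $\ell$. Let $\ell\to0$.

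*Case $p>p_*$.* Take $\delta=\min\{\sigma,s/2\}$ and $\psi=\psi_s+\ell^\delta\psi_{s-\delta}$. Since $\varrho\ge\ell/2$, we have $\psi\le C\varrho^s$ and
$$|D\psi|^p\le C\varrho^{-s-\sigma}\le C\ell^{\delta-\sigma}\varrho^{-s-\delta}\le C\ell^{-\sigma}L\psi .$$
So (18) holds with $\ell=C_1a^{(p-1)/\sigma}$, for $C_1$ large. This $\ell$ is at most $1$ if $a_0$ is small.

*Case $p=p_*$.* For small $\ell$, take $\epsilon=1/\log(1/\ell)\le s/2$ and $\psi=\psi_{s-\epsilon}$. Then $1\le\varrho^{-\epsilon}\le2e$. Hence $\psi\le C\varrho^s$ and
$$|D\psi|^p\le C\varrho^{-s}\le C\log(1/\ell)\,L\psi .$$
So (18) holds with $\ell=\exp(-ca^{1-p})$, if first $c$ and then $a_0$ are chosen small. ∎

### 5.2 Proof of Theorem D(1), (3) and (4)

Part 4 follows from (14) and Lemma 7.

For part 3, fix $A>0$ so small that $P[A\psi_\beta]\ge0$ on $\overline\Omega-z$ for every centre $z$. By (16) and (17), $A\psi_\beta(\cdot-z)\ge\varepsilon_0d^\beta$ on $\overline\Omega$ for some $\varepsilon_0>0$. If $u_0\le\varepsilon_0d^\beta$, Lemma 2 gives $u\le A\psi_\beta(\cdot-z)$ for all times. Letting $\ell\to0$, we get $u\le Cd^\beta$.

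For part 1, choose $0<\kappa'<\kappa<\kappa_*$ and $\delta_0>0$ such that
$$u_0\le\kappa'd^\beta\ \text{ where }d\le\delta_0,\qquad 2^{-\beta}\kappa\,\psi_\beta(x)\ge\kappa'(|x|-1)^\beta\ \text{ for }0<|x|-1\le\delta_0 .$$
Choose $A>0$ so that $\frac A2\psi_s\ge\|u_0\|_\infty$ for $\delta_0\le|x|-1\le1+\operatorname{diam}\Omega$. Put $\psi=2^{-\beta}\kappa\psi_\beta+A\psi_s$. By (16), for every centre $z$,
$$\psi(\cdot-z)\ge u_0+\tfrac A2\,\psi_s(\cdot-z)\quad\text{on }\overline\Omega. \tag{19}$$
Since $\beta<s$, Lemma 3 and (15) give, as $|x|\downarrow1$,
$$L\psi-|D\psi|^p=\bigl(\kappa g(\beta)-(\kappa\beta)^p+o(1)\bigr)(|x|-1)^{\beta-2s}.$$
Because $\kappa<\kappa_*$, this is positive for $0<|x|-1<\delta_1$, for some $\delta_1>0$.

By (19) and uniform continuity of $u$, there is $T>0$, independent of $z$, such that $u(x,t)\le\psi(x-z)$ whenever $|x-z|-1\ge\delta_1$ and $t\le T$. Lemma 2 extends this inequality to $\overline\Omega\times[0,T]$. Letting $\ell\to0$ gives $u\le Cd^\beta$ there. ∎

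## 6. Proof of Theorem C

We use the standard facts
$$\varphi_1\in C(\mathbb R^N)\cap C^\infty(\Omega),\qquad cd^s\le\varphi_1\le1,\qquad|D\varphi_1|\le C/d\ \text{ in }\Omega .$$
They follow from the fractional Hopf lemma, boundary continuity, and rescaled interior estimates; see [RS] and [QR, §4.2].

**Lower bounds.** By Theorem B, $\min_{\overline\Omega}u(\cdot,1)>0$. Lemma 1(a) then gives $u\ge ce^{-\lambda_1t}\varphi_1$ for $t\ge1$, so $M(t)\ge ce^{-\lambda_1t}$. Apply Proposition 6 on $[t-1,t]$ as in §4.3, with $\varphi_1$ in place of $\chi$. This gives
$$u(\cdot,t)\ge\Phi(ce^{-\lambda_1t})\quad\text{on }\overline\Omega,\qquad t\ge2. \tag{20}$$

**The bound $M(t)\le Ce^{-\lambda_1t}$.** Suppose that $M(t)\le Ce^{-\mu t}$ for some $\mu\in(0,\lambda_1)$. By (14), this holds for small $\mu$. Put $\vartheta=(p-1)/(2p)$. Since $\sigma<p$, Lemma 7 gives, for large $t$,
$$u(x,t)\le C_1e^{-\mu t}\bigl(d(x)^s+e^{-s\vartheta\mu t}\bigr). \tag{21}$$
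Choose $\mu'\ne\lambda_1$ with
$$(1+s\vartheta/2)\mu<\mu'<(1+s\vartheta)\mu,$$
and put $h(t)=e^{-\mu't}$. Note that $\mu'<\frac{p+1}{2}\mu=p(1-\vartheta)\mu$.

The function $L1_{\overline\Omega}$ is positive in $\Omega$ and tends to $+\infty$ at $\partial\Omega$. So there is $C_2>0$ with
$$L1_{\overline\Omega}+C_2\varphi_1\ge\mu'+1\quad\text{in }\Omega .$$
Choose $C_3$ with $C_3\varphi_1\ge C_1d^s$. For $t\ge t_0$, define
$$\bar u=A(t)\varphi_1+h(t)1_{\overline\Omega},\qquad A'=-\lambda_1A+C_2h,\qquad A(t_0)=C_3e^{-\mu t_0}.$$
Then $0<A(t)\le\bigl(C_3+\frac{C_2}{\lambda_1-\mu}\bigr)e^{-\mu t}$, with a constant independent of $t_0$.

Take $t_0$ large. By (21), $u\le\bar u$ at $t=t_0$, and also wherever $d(x)\le e^{-\vartheta\mu t}$. At the remaining points $\bar u$ is smooth, and
$$P[\bar u]=\bigl(C_2\varphi_1+L1_{\overline\Omega}-\mu'\bigr)h-A^p|D\varphi_1|^p\ \ge\ e^{-\mu't}-Ce^{-p(1-\vartheta)\mu t}\ \ge\ 0 .$$
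Lemma 2 gives
$$M(t)\le A(t)+h(t)\le Ce^{-\min\{\mu',\lambda_1\}t}.$$
Since $\mu'>(1+s\vartheta/2)\mu$, finitely many repetitions yield $M(t)\le Ce^{-\lambda_1t}$.

**Upper bounds on the boundary.** Apply Lemma 7 at time $t-1$, with $a=Ce^{-\lambda_1t}$ and $d=0$. For $x\in\partial\Omega$ and large $t$,
$$u(x,t)\le Ce^{-\omega\lambda_1t}\ \text{ if }p>p_*,\qquad u(x,t)\le\exp\bigl(-ce^{(p-1)\lambda_1t}\bigr)\ \text{ if }p=p_* .$$
In the first case $\omega>1$, because $p>1$. So in both cases these bounds match (20). ∎
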